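\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}
\newcommand{\E}{\mathbb E}
\newcommand{\Pbb}{\mathbb P}
\newcommand{\red}{\mathrm{red}}
\newcommand{\blue}{\mathrm{blue}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\artanh}{artanh}

\title{Asymptotic formulas for the threshold Ramsey multiplicity\\ of even cycles and odd paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The threshold Ramsey multiplicity $m(H)$ is the least number of monochromatic copies of $H$ in a red/blue edge-coloring of $K_{r(H)}$, where $r(H)$ is the Ramsey number of $H$. Huang, Yang and Chen recently showed that $m(C_{2t})$ and $m(P_{2t+1})$ are polynomially smaller than Conlon, Fox, Sudakov and Wei had conjectured. We determine both asymptotically:
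$$m(C_{2t})\sim C_0\Bigl(\frac{\sqrt{\log t}}{t}\Bigr)^{\beta}\frac{(2t-1)!}{2},\qquad
m(P_{2t+1})\sim (1+\sqrt2)^{2\beta}C_0\Bigl(\frac{\sqrt{\log t}}{t}\Bigr)^{\beta}\frac t2(2t)!,$$
where $\beta\approx0.43709$ and $C_0\approx0.5139$. The proof combines a stability theorem for the number of monochromatic copies with a determinantal formula for the number of linear forests.
\end{abstract}

\section{Introduction}

For a graph $H$, the Ramsey number $r(H)$ is the least $n$ for which no red/blue edge-coloring of $K_n$ avoids a monochromatic $H$. Write $P_t$ and $C_t$ for the path and the cycle with $t$ vertices. Their Ramsey numbers are classical, and we need the following cases.

\begin{theorem}[Gerencs\'er and Gy\'arf\'as \cite{GG}; Faudree and Schelp \cite{FS}, Rosta \cite{Ro}]
For $t\ge3$, we have $r(P_{2t+1})=3t$ and $r(C_{2t})=3t-1$.
\end{theorem}

The threshold Ramsey multiplicity $m(H)$ is the smallest number of monochromatic copies of $H$ that a coloring of $K_{r(H)}$ can have. Harary and Prins \cite{HP} computed it for stars and raised the problem for paths and cycles. Long odd cycles were settled recently by Huang, Lu, Yang and Chen \cite{HLYC}. For paths and even cycles, the best lower bound we know of is the following.

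\begin{theorem}[Conlon, Fox, Sudakov and Wei \cite{CFSW}]
There is $c>0$ such that $m(H)\ge(ck)^k$ for every path or even cycle $H$ with $k$ vertices.
\end{theorem}

Put
$$T(C_{2t})=\frac{(2t-1)!}{2},\qquad T(P_{2t+1})=\frac t2(2t)!.$$
The conjectures in \cite{CFSW} predicted $m(H)\sim T(H)$ for these two graphs. This count comes from a split coloring, in which a blue clique of order about $2t$ is joined in red to the remaining vertices. The prediction turned out to be false.

\begin{theorem}[Huang, Yang and Chen \cite{HYC}]\label{thm:HYC}
If $H=C_{2t}$ or $H=P_{2t+1}$, then $m(H)\le t^{-\gamma+o(1)}T(H)$, where $\gamma=1/(1+\sqrt2)\approx0.4142$.
\end{theorem}

Their coloring adds sparse random blue \emph{portal} edges across the split. It leaves an exponential gap between the two bounds, and they ask for the true order of $m(H)$ and whether such random colorings are optimal. We answer both questions.

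We keep their idea of portals, but attach all portals to about $\log t$ vertices of the blue clique. A vertex of the clique that is blue to a fraction $x$ of the other side divides the number of red copies by $e^{\phi_\red(x)}$ and multiplies the number of blue copies by $e^{\phi_\blue(x)}$, where
$$\phi_\red(x)=-\log\bigl(1-x+x^2/2\bigr),\qquad \phi_\blue(x)=2\log\bigl(1+x/\sqrt2\bigr).$$
The coloring of \cite{HYC} corresponds to $x\to0$, which is not the best choice. Let $\alpha$ be the maximum of $\phi_\red/\phi_\blue$ on $(0,1]$. It is attained at a unique point $p$ (see Section~\ref{sec:forests}), and
$$p\approx0.47744,\quad \alpha\approx0.77647,\quad \beta:=\frac{\alpha}{1+\alpha}\approx0.43709,\quad \theta:=\frac{p}{p+\sqrt2}\approx0.25239.$$

The leading constant depends on how the portal sets overlap. Let $\mathcal U$ be the set of measurable $U:[0,1]^2\to[0,1]$ whose row and column integrals equal $p$ almost everywhere. For $U\in\mathcal U$, let $1=\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of the operator $UU^*/p^2$. Define
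$$\Lambda=\theta\Bigl(\frac1p-1\Bigr)+\max_{U\in\mathcal U}\sum_{i\ge2}\bigl(\artanh(\theta\lambda_i)-\theta\lambda_i\bigr).$$
The sum is a uniformly convergent series in the densities of even cycles in $U$, so the maximum exists by compactness \cite{LS}. Write $1/p=2+\varepsilon_0$. Two diagonal blocks of density $2p$ give $\lambda_2=1$, and always $\sum\lambda_i\le1/p$. By convexity,
\begin{equation}\label{eq:Lambda}
\artanh\theta+\theta\varepsilon_0\le\Lambda\le\artanh\theta+\artanh(\theta\varepsilon_0).
\end{equation}
These bounds differ by less than $5\cdot10^{-6}$, and $\Lambda\approx0.28182$. Finally, set
$$D_0=\frac{e^{-\Lambda}}4\sqrt{\frac{\theta(1-\theta)}{\pi(1+\alpha)\phi_\blue(p)}},\qquad C_0=(1+\alpha)\Bigl(\frac{D_0}{\alpha}\Bigr)^{\beta}\approx0.5139.$$

We can now state our results.

\begin{theorem}\label{thm:cycle}
As $t\to\infty$,
$$m(C_{2t})=(C_0+o(1))\Bigl(\frac{\sqrt{\log t}}{t}\Bigr)^{\beta}\,\frac{(2t-1)!}{2}.$$
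\end{theorem}

\begin{theorem}\label{thm:path}
As $t\to\infty$,
$$m(P_{2t+1})=\bigl((1+\sqrt2)^{2\beta}C_0+o(1)\bigr)\Bigl(\frac{\sqrt{\log t}}{t}\Bigr)^{\beta}\,\frac t2(2t)!.$$
\end{theorem}

\begin{theorem}\label{thm:stab}
Let $H=C_{2t}$ or $H=P_{2t+1}$. Suppose that a coloring of $K_{r(H)}$ has at most $e^{o(t)}(2t)!$ monochromatic copies of $H$. Then, up to exchanging the colors, some set of $(2+o(1))t$ vertices spans $o(t^2)$ red edges and sends $o(t^2)$ blue edges to the other vertices.
\end{theorem}

Separating colorings that are nearly split from the rest, by means of the regularity lemma, follows \cite{CFSW,HLYC}. Counting long cycles through the entropy of a random walk goes back to Cuckler and Kahn \cite{CK}, and is used for odd cycles in \cite{HLYC}. We compare the two colors through triangles containing both, as in the arguments of Goodman \cite{Go} and of Cockayne and Lorimer \cite{CL}. Our determinantal formula is a relative of McCullagh's approximation of the permanent \cite{Mc}, for which Divoux and Wang \cite{DW} gave a proof using Wick's formula.

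Theorem~\ref{thm:stab} is proved in Section~\ref{sec:stab}. Section~\ref{sec:forests} counts the ways in which a blue copy can use the portals. Section~\ref{sec:main} gives the construction, counts its monochromatic copies and proves the matching lower bound. Logarithms are natural, and in asymptotic arguments we pass to subsequences freely.

\section{Proof of Theorem \ref{thm:stab}}\label{sec:stab}

In this section $\Omega$ is a finite set whose points have positive masses with sum $3$. Integrals refer to these masses, and $|A|$ is the mass of $A$. A \emph{kernel} is a symmetric function $W:\Omega^2\to[0,1]$, acting by $Wg(x)=\int W(x,y)g(y)\,dy$. We write $\bar x=1-x$ for numbers, functions and kernels.

For a positive function $\nu$, let $\rho_\nu(W)$ be the largest eigenvalue of $g\mapsto W(\nu g)$, and let $\rho(W)=\rho_1(W)$. Since $\rho_\nu(W)$ is the operator norm of $\sqrt{\nu(x)}\,W(x,y)\sqrt{\nu(y)}$,
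\begin{equation}\label{eq:norm}
\int\nu\,(Wg)^2\le\rho_\nu(W)^2\int g^2/\nu.
\end{equation}
Put
$$\Pi(\nu)=\exp\int\log\nu,\qquad \Phi(W,\nu)=\frac{\rho_\nu(W)^2\int\nu}{\Pi(\nu)},\qquad f(\rho)=\rho^2(3-\rho).$$
A \emph{Perron function} of $W$ is a function $q\ge0$ with $Wq=\rho q$ and $\int q=\rho$, where $\rho=\rho(W)>0$. It satisfies $q\le1$ and $\bar Wq=\rho\bar q$.

The plan is as follows. Unless it is degenerate, a color with few copies of $H$ has a weight $z$ with $\Phi\le4+o(1)$. If both colors have such a weight, then one of them has $\rho\ge2-o(1)$. We then show that this is incompatible with $\Phi\le4+o(1)$.

\subsection{Finding a color with large spectral radius}

\begin{claim}\label{c:tri}
Let $\tau=\int W\one\cdot\bar W\one$. Then $\tau\ge f(\rho(W))$. If $\tau\le4+o(1)$, then $\max\{\rho(W),\rho(\bar W)\}\ge2-o(1)$.
\end{claim}

\begin{proof}
We may assume that $\rho=\rho(W)$ and $\rho'=\rho(\bar W)$ are positive. Let $q,q'$ be the Perron functions. We have $\tau=\iiint\bar W(x,y)W(x,z)$. Inserting the factor $q(z)\le1$ turns this integral into $\rho\int\bar Wq=f(\rho)$, which proves the first assertion. Inserting $q'(y)$ gives $f(\rho')$. Inserting both gives $\rho\rho'\int qq'$, and $(\rho+\rho')\int qq'=\int q'(W+\bar W)q=\rho\rho'$. Since $(1-q(z))(1-q'(y))\ge0$,
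$$\tau\ge f(\rho)+f(\rho')-\frac{(\rho\rho')^2}{\rho+\rho'}.$$
Note that $s=\rho+\rho'\ge3$. If $\rho,\rho'\le2$, then both lie in $[1,2]$, where $f(x)\ge2x$. Hence $\tau\ge2s-s^3/16\ge4+\frac5{16}(4-s)$.
\end{proof}

\begin{claim}\label{c:crit}
Let $0<W<1$. Suppose that $\nu$ is a local minimizer of $f(\rho_\nu(W))/\Pi(\nu)$ subject to $\int\nu=3$, and that $\varrho=\rho_\nu(W)>2$. Then $\rho(W)\ge2$.
\end{claim}

\begin{proof}
Choose $q$ with $W(\nu q)=\varrho q$ and $\int\nu q=\varrho$, so that $0<q<1$. Let $\E$ denote expectation for the probability measure $d\omega=\nu q\,dx/\varrho$. Then $q(x)=\E\,W(x,\cdot)$. Put
$$d=\E q,\qquad L=2\,\E[\bar q/q]=2(3-\varrho)/\varrho,$$
and define $c$ by $L=1-cd$. We have $0<c<1$, because $\bar d<L<1$.

The gradient of $\varrho$ with respect to $\nu$ is $q^2/d$. The scale-invariant function $\varrho^2(\int\nu-\varrho)/\Pi(\nu)$ is stationary at $\nu$, which gives $1/\nu=(1-cq^2)/(3-\varrho)$. Thus
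$$dx=\frac{2(1-cq^2)}{Lq}\,d\omega.$$
We use the test function $v=q(1-cq)/(1-cq^2)$, for which $\int v=2$. Let $\kappa(q)=q\bar q/(1-cq^2)$. Then $\kappa\le1/2$, and $\kappa$ is concave because $1/\kappa=1/q+\bar c/\bar q+c$. Let $\E^*$ refer to a random pair $(x,x')$ with density $\bar W/\bar d$ relative to $\omega\times\omega$, and write $q=q(x)$, $q'=q(x')$. Substitution gives
$$\int vWv-2\int v^2=2\int v\bar v-\int v\bar Wv=\frac{4c\bar d}{L^2}\,\E^*\bigl[q+q'-d-cqq'-L\kappa(q)\bigr].$$
Put $\sigma=\E^*[q+q']-d$. As $\bar W\le1$, we have $\E^*\bar q\bar q'\le\bar d$, that is, $\E^*qq'\le\sigma$. It therefore suffices to prove
\begin{equation}\label{eq:goal}
L\,\E^*\bigl[\kappa(q)+\kappa(q')\bigr]\le2\bar c\sigma .
\end{equation}

Fix a linear order of $\Omega$ along which $q$ is nondecreasing, and rename the pair so that $x$ does not come after $x'$. Let $q''=\E^*[q'\mid x]$ and $S=q+q''$. Before the renaming, the conditional mean of $\bar q'$ was at most $\bar d/\bar q$. The renaming biases $x'$ towards later points, so $\bar q\bar q''\le\bar d$. Equivalently, $qq''\le S-d$. Jensen's inequality now yields
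$$1+\frac{\bar cd}{\bar d}=\frac L{\bar d}=\E^*\Bigl[\frac1q+\frac1{q'}\Bigr]\ge\E^*\frac{S}{qq''}\ge1+\E^*\frac d{S-d}\ge1+\frac d\sigma.$$
Hence $\bar d\le\bar c\sigma$.

With $P=qq''$ and $P'=\bar q\bar q''$, we have the identity
$$\bar cP+P'-(\bar c+cP')\bigl(\kappa(q)+\kappa(q'')\bigr)=\frac{(\bar cP-P')^2(1-cP)}{(1-cq^2)(1-cq''^2)}\ge0.$$
Increase both $P$ and $P'$ by $\bar d-P'$ on the left. Since $\kappa\le1/2$, the left side does not decrease. So $L(\kappa(q)+\kappa(q''))\le\bar c(S-d)+\bar d$. Taking expectations, and using the concavity of $\kappa$ and $\bar d\le\bar c\sigma$, we obtain \eqref{eq:goal}.
\end{proof}

\begin{claim}\label{c:radius}
Suppose that $\int\nu=3$, that $\Pi(\nu)$ is bounded away from $0$, and that
$\int\nu\cdot W\nu\cdot\bar W\nu\le(4+o(1))\Pi(\nu)$.
Then $\max\{\rho(W),\rho(\bar W)\}\ge2-o(1)$.
\end{claim}

\begin{proof}
Note that $\Pi(\nu)\le1$. Apply Claim~\ref{c:tri} with the masses multiplied by $\nu$. By symmetry, we may assume that $\rho_\nu(W)\ge2-o(1)$ and $f(\rho_\nu(W))\le(4+o(1))\Pi(\nu)$.

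If a kernel $W$ has spectral radius $\rho$ and Perron function $q$, then applying $\bar\varepsilon W+\varepsilon$ to $\bar\varepsilon q+\varepsilon$ shows that
\begin{equation}\label{eq:perturb}
\rho(\bar\varepsilon W+\varepsilon)\ge\rho+\varepsilon^2(3-\rho).
\end{equation}
So, after changing each entry of $W$ by $o(1)$, we may assume that $0<W<1$ and $\rho_\nu(W)\ge2$. Replace $\nu$ by a minimizer of $f(\rho_\nu(W))/\Pi(\nu)$ subject to $\int\nu=3$ and $\rho_\nu(W)\ge2$. It exists because $f(\rho_\nu(W))$ is bounded away from $0$ on this set. If $\rho_\nu(W)>2$, apply Claim~\ref{c:crit}. Otherwise $\Pi(\nu)\ge1-o(1)$. Then $\int(\sqrt\nu-1)^2=o(1)$, so $\rho(W)=\rho_\nu(W)+o(1)=2+o(1)$.
\end{proof}

\subsection{An entropy inequality}

Let $J(x)=x\log x-\bar x\log\bar x$.

\begin{claim}\label{c:J}
If $\rho(W)=2$ and $q>0$ is a Perron function of $W$, then
$$\int J(q)\ge10^{-5}\int_{q\ge0.6}\bar q^2.$$
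\end{claim}

\begin{proof}
Put $\psi(x)=J(x)/(x\bar x)$ and $\lambda=\frac83(1-\log2)\in(0.81,0.82)$. Expanding in powers of $2x-1$ gives
$$\psi'(x)=\sum_{k\ge0}a_k(2x-1)^{2k},\qquad a_k=8(2k+1)\sum_{i>k}\frac1{2i(2i+1)}.$$
Here $a_0=3\lambda$. For $i\ge2$ we have $(2i-1)(2i+1)\le2i(2i+1)\le(2i-\frac25)(2i+\frac85)$, and telescoping gives $4\lambda<\frac{10}3\le a_k\le4$ for $k\ge1$. Therefore
\begin{equation}\label{eq:psi}
\lambda\Bigl(\frac1{x\bar x}-1\Bigr)\le\psi'(x)\le\frac1{x\bar x}-4+3\lambda.
\end{equation}

Write $q=q(x)$ and $q'=q(x')$. Both are less than $1$ when $\bar W(x,x')>0$. As $\bar Wq=2\bar q$ and $\int\bar q=1$, for every $x$ we have
$$\int\bar W(x,x')\,q'\Bigl(1-\frac{2\bar q\bar q'}{q'}\Bigr)dx'=2\bar q\,(1-\bar W\bar q)\ge0.$$
Multiply this by $q\bigl(\frac\lambda2+\frac15(q-\frac12)\bigr)\ge0$, integrate and symmetrize. With $S=q+q'$ and $u=\bar q\bar q'/(qq')$, we get
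$$\int J(q)=\frac14\iint\bar Wqq'\bigl(\psi(q)+\psi(q')\bigr)\ge\frac14\iint\bar Wqq'\,\Delta,$$
where
$$\Delta=\psi(q)+\psi(q')-\Bigl(\lambda+\frac{S-1}5\Bigr)(1-uS)+\frac{u(q-q')^2}5.$$
Let $\sigma=|S-1|$ and $\delta=|1-uS|$. Since $1-uS=(S-1)(S/(qq')-1)$, we have $\delta\ge\sigma(4/S-1)$. We estimate $\psi(q)+\psi(q')=\psi(q')-\psi(\bar q)$ by \eqref{eq:psi}.

\medskip\noindent\textbf{Case 1: $S\ge1$.} Here $\delta\ge2\sigma/(1+\sigma)\ge\sigma$, so $-\log(1-\delta)-\delta\ge\delta^2/(2-\delta)\ge\sigma\delta$. Also $\psi(q)+\psi(q')\ge\lambda(-\log u-\sigma)$ and $u=(1-\delta)/(1+\sigma)$. Thus
$$\Delta\ge\lambda\sigma\delta-\frac{\lambda\sigma^2}2-\frac{\sigma\delta}5+\frac{u(q-q')^2}5\ge\frac{\sigma\delta+u(q-q')^2}5.$$

\noindent\textbf{Case 2: $S<1$.} Here $\delta\ge3\sigma/(1-\sigma)$. Also $\psi(q)+\psi(q')\ge-\log u+(4-3\lambda)\sigma$ and $u=(1+\delta)/(1-\sigma)$. Thus
$$\Delta\ge\bigl(\delta-\log(1+\delta)\bigr)+\bigl(\sigma+\log(1-\sigma)\bigr)-\bar\lambda(\delta-3\sigma)-\frac{\sigma\delta}5+\frac{u(q-q')^2}5.$$
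The first bracket is at least $3\delta^2/(12+4\delta)\ge3\sigma\delta/4$. The second is at least $-\sigma^2/(2-2\sigma)\ge-\sigma\delta/6$. Moreover,
$$\delta-3\sigma=\sigma(\delta+\sigma)+(u-1)(q-q')^2\le\tfrac43\sigma\delta+u(q-q')^2.$$
Hence $\Delta\ge\sigma\delta/10+u(q-q')^2/100$.

\medskip
In both cases $\Delta\ge(\sigma^2+u(q-q')^2)/100$. If $q\ge0.6$, then either $\sigma\ge0.1$, or $q'\le1/2$ and $u\ge\bar q$. So $\Delta\ge10^{-4}\bar q$ for such $q$, and the claim follows from $\bar Wq=2\bar q$.
\end{proof}

For $Z\subseteq\Omega$, let $W^Z$ be $W$ with its entries on $Z\times Z$ replaced by $0$. The set $Z$ will handle the case in which the other color is disconnected.

\begin{claim}\label{c:entropy}
Let $W$ and $q$ be as in Claim~\ref{c:J}. Suppose that $W=1$ on $Z\times\Omega$, where $\zeta=|Z|\le1$. If $z>0$ and $\int z=1$, then
$$\log\Phi(W^Z,z)\ge\log4+\int J(q)+\int\bar q\log(\bar q/z).$$
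\end{claim}

\begin{proof}
By continuity it suffices to prove the bound for a positive kernel $W'\ge W^Z$ in place of $W^Z$. By Sinkhorn's scaling theorem \cite{Si}, there is $g>0$ with $g\,W'(qg)=1$. The measure $W'(x,y)q(x)g(x)q(y)g(y)\,dx\,dy$ has marginal $q$ and total mass $2$. Applying Jensen's inequality for this measure to
$$2\rho_z(W')\ge\iint W'(x,y)\sqrt{z(x)q(x)z(y)q(y)}$$
gives $2\log\rho_z(W')\ge\int q\log(z/q)-2\int q\log g$. So it remains to show that
\begin{equation}\label{eq:g}
-\int q\log g\ge\log2+\int q\log q.
\end{equation}

Let $C=\Omega\setminus Z$. We choose $g_0$ and $\chi:\Omega\to[0,1]$ with $\int q\chi=1$ as follows. On $C$, let $\chi=1$ where $g>g_0$ and $\chi=0$ where $g<g_0$. On $Z$, let $\chi$ be the constant $\chi_Z=1-\frac12\int_C\chi$. As $\chi$ grows from $0$ to $1$ on $C$, the integral $\int q\chi$ moves from $\zeta\le1$ to $2-\zeta(3-\zeta)/2\ge1$, so such a choice exists. Since $q=1$ on $Z$,
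$$(2-\zeta)\chi_Z=2-\int\chi=\int_C\bar q\bar\chi\ge0.$$

The function $d=W^Zq$ equals $2q$ on $C$ and $2-\zeta$ on $Z$. Put $\ell=W^Z(q\chi/d)$. Then $\int q\ell=1=\int q\bar\chi$. On $Z$ we have $\ell=\bar\chi$, and on $C$ we have $0\le\ell\le\bar\chi_Z+\zeta\chi_Z/(2-\zeta)\le1$. It follows that $\int q(\ell-\bar\chi)\log g\ge0$.

Jensen's inequality gives $-\log g\ge\log W^Z(qg)\ge\log d+W^Z(q\log g)/d$. Multiply by $q\chi$ and integrate. With $s=\zeta/2$, we obtain
$$-\int q\log g\ge\int q\chi\log d=\log2+\int q\chi\log q+\frac{s\log\bar s}{\bar s}\int\bar q\bar\chi.$$
Now $s\le1/2$ and $q\ge s$, and $x\log x/\bar x$ is decreasing. Hence $\bar q\,s\log\bar s/\bar s\ge q\log q$, which proves \eqref{eq:g}.
\end{proof}

\subsection{From kernels to colorings}

Fix a coloring as in Theorem~\ref{thm:stab}. Let $\eta\to0$ sufficiently slowly, and let $\varepsilon\ll\eta^2$. Szemer\'edi's regularity lemma \cite{Sz} gives $M\ge1/\eta$ clusters of equal size $L=(3+o(1))t/M$. Let $\Omega$ be the set of clusters, each with mass $3/M$.

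Each color defines a kernel. On an $\varepsilon$-regular pair its value is the density rounded down to a multiple of $\eta$, and elsewhere it is $0$. The two kernels sum to $1-o(1)$. Here and below, such statements about kernels are meant in $L^1$. For fixed $\eta$ only finitely many kernels can occur, so we may treat them as fixed while $t\to\infty$.

\begin{claim}\label{c:count}
Let $V$ be one of the two kernels restricted to a connected component of its support, and extended by zero. There is $z:\Omega\to(0,1]$ with
$$\rho_z(V)^{2+\eta}\exp\Bigl(\int z-1\Bigr)\le(4+o(1))\Pi(z).$$
\end{claim}

\begin{proof}
Let $\Psi(z)=(2+\eta)\log\rho_z(V)+\int(z-\log z)$. Truncating $z$ at $1$ does not increase $\Psi$, so we may assume that $\Psi$ is bounded below. Let $z\le1$ minimize $\Psi(z)+\delta\int(\log z)^2$. The penalty at the minimizer stays bounded as $\delta\to0$, so we can fix $\delta$ with $\delta|\log z|\le\eta^2$. Write $\rho=\rho_z(V)$, let $V(z\varphi)=\rho\varphi$ with $\varphi\ge0$, and put $u=2z\varphi^2/\int z\varphi^2$. Stationarity gives
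\begin{equation}\label{eq:load}
(1+\eta/2)u=1-z-2\delta\log z.
\end{equation}
In particular $u\le1-\eta/3$ and $z=\bar u+o(1)$.

Consider the random walk that moves from $x$ to $y$ with probability $3V(x,y)z(y)\varphi(y)/(M\rho\varphi(x))$. It is irreducible on the component, and its stationary distribution is proportional to $u$. A typical walk of length $2t$ visits each $x$ about $u(x)L$ times, and it can be closed by changing boundedly many steps. Give a walk the product of the values of $V$ along it as its weight. Then the closed walks with these frequencies have total weight at least
$$e^{o(t)}(\rho M/3)^{2t}\exp\Bigl(-t\int u\log z\Bigr).$$

Embed each such walk greedily. At every step choose an unused neighbor that has typical degree into the unused part of the next cluster, and reserve some neighbors of the first vertex to close the cycle. At least $\eta L/4$ vertices of each cluster stay unused, so regularity loses only a factor $1-O(\varepsilon/\eta^2)$ per step. The number of embeddings is thus at least the weight times $e^{o(t)}\prod_xL!/(\bar u(x)L)!$. For $P_{2t+1}$ we take one more step instead of closing. By Stirling's formula, this color has at least
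$$e^{o(t)}(t\rho/e)^{2t}\exp\Bigl(-t\int(u\log z+\bar u\log\bar u)\Bigr)$$
copies of $H$. Hence $2\log\rho-\int(u\log z+\bar u\log\bar u)\le\log4+o(1)$. Multiplying by $1+\eta/2$ and using \eqref{eq:load} gives $(2+\eta)\log\rho-\int\log z\le\log4+o(1)$. Finally, $\int z=1+o(1)$.
\end{proof}

Call $V$ \emph{thin} if $\Pi(z)\to0$, and \emph{thick} if $\Pi(z)$ is bounded away from $0$.

\begin{claim}\label{c:thin}
{\rm(a)} If $V$ is thin, then there are $u\in[0,1]$ and sets $A\subseteq A'$, of masses $2-u+o(1)$ and $2+u+o(1)$, such that $V=o(1)$ on $A\times A'$. Every kernel that is $1-o(1)$ on $A\times A'$ has $\rho\ge2-o(1)$.

{\rm(b)} If $V$ is thick, then $\Phi(V,z)\le4+o(1)$. Moreover, there are no $W$ and $Z$ such that $|Z|\le1+o(1)$, $W=1$ on $Z\times\Omega$, $W^Z\le V+o(1)$ and $\rho(W)\ge2-o(1)$.
\end{claim}

\begin{proof}
(a) Let $a=(11\Pi(z))^{1/(2+\eta)}$, so that $\rho_z(V)\le a\to0$. The function $\ell=\log z/\log a\ge0$ has integral $2+o(1)$. Arrange the clusters along $[0,3]$ so that $\ell$ is nondecreasing. For fixed $\delta>0$ we have $\int_{1-\delta}^{3-\delta}\ell\le2-\delta/2$. So some $u\in[0,1]$ satisfies $\ell(2-u-\delta)+\ell(2+u-\delta)\le2-\delta/2$. The integral of $V$ over $[0,2-u-\delta]\times[0,2+u-\delta]$ is then at most $3a^{\delta/4}$. Now let $\delta\to0$ slowly.

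The indicator of $(A\times A')\cup(A'\times A)$ has spectral radius within $o(1)$ of the positive root of $\rho^2=(2-u)(\rho+2u)$. This root is at least $2$.

(b) The first assertion follows from Claim~\ref{c:count} and $\exp(\int z-1)\ge\int z$. Suppose that $W$ and $Z$ exist. Shrink $Z$ slightly and use \eqref{eq:perturb} to get $|Z|\le1$, $W>0$ and $\rho(W)\ge2$. Then scale $W$ down on $(\Omega\setminus Z)^2$ until $\rho(W)=2$, which is possible since $|Z|\le1$. The Perron function $q$ is positive, and $\Phi(W^Z,z)\le4+o(1)$ still holds.

Normalize $z$ to have integral $1$. Then $\Pi(z)$ remains bounded away from $0$. By Claims~\ref{c:J} and~\ref{c:entropy}, both $\int_{q\ge0.6}\bar q^2$ and the relative entropy $\int\bar q\log(\bar q/z)$ are $o(1)$. Pinsker's inequality gives $\int_{q\ge0.6}z=o(1)$. But $\{q\ge0.6\}$ has mass at least $1/2$, since $\int q=2$. So $\Pi(z)\to0$, a contradiction.
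\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Almost all pairs between different components of one color have the other color. So one color, say red, has a component of mass $3-o(1)$. Let $R$ be the kernel of this component, and $z$ its weight from Claim~\ref{c:count}. Let $C$ be a largest blue component, with kernel $B$ and weight $z'$.

\medskip\noindent\textbf{Case 1: $|C|<2$.} Some union $Z$ of blue components has mass $1+\delta$ with $0\le\delta\le1/2$. Suppose that $R$ is thick. Let $z_1$ and $z_2$ be the integrals of $z$ over $Z$ and its complement. Then $\rho_z(R)^2\ge z_1z_2-o(1)$, and the AM--GM inequality gives
$$4+o(1)\ge\Phi(R,z)\ge\delta^{-\delta}\,\bar\delta^{-\bar\delta}(1+\delta)^{1+\delta}(2-\delta)^{2-\delta}-o(1).$$
The product on the right is strictly log-concave in $\delta$ and equals $4$ at $0$ and $1$. So $\delta=o(1)$. The indicator of the pairs meeting $Z$ now contradicts Claim~\ref{c:thin}(b).

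Hence $R$ is thin, and almost all of $A\times A'$ is blue. Since $|C|<2$, we have $u=o(1)$, and $A$ agrees with a blue component up to mass $o(1)$. This gives the required set.

\medskip\noindent\textbf{Case 2: $|C|\ge2$.} Put $Z=\Omega\setminus C$. Then $\bar B=1$ on $Z\times\Omega$, and $R^*=(\bar B)^Z$ is at most $R+o(1)$. If $B$ is thin, then $\rho(\bar B)\ge2-o(1)$, so $R$ is thin by Claim~\ref{c:thin}(b). If $R$ is thin, then $B=1-o(1)$ on $A\times A'$, so $B$ is thin for the same reason.

Suppose that both are thick, and let $\nu=\sqrt{zz'}$. We have $B\nu=0$ on $Z$ and $\bar B\nu=R^*\nu$ on $C$. By the Cauchy--Schwarz inequality and \eqref{eq:norm},
$$\int\nu\cdot B\nu\cdot\bar B\nu\le\Bigl(\int z(R^*\nu)^2\int z'(B\nu)^2\Bigr)^{1/2}\le\rho_z(R^*)\rho_{z'}(B)\Bigl(\int z\int z'\Bigr)^{1/2}\le(4+o(1))\Pi(\nu).$$
Rescale $\nu$ and apply Claim~\ref{c:radius}. Then $B$ or $\bar B$ has $\rho\ge2-o(1)$, contrary to Claim~\ref{c:thin}(b).

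So both are thin. Thus $B=1-o(1)$ on $A\times A'$, and $B=o(1)$ on a second such product $D\times D'$. Hence $A\cap D'$ or $A'\cap D$ has mass $o(1)$.

In the first case $|A|=1+o(1)$ and $|D|,|D'|=2+o(1)$. Then $A$ is almost completely blue to $\Omega$, so $|C|=3-o(1)$ and $D$ is almost completely red inside. In the second case $|A|=2+o(1)$, the set $A$ is almost completely blue inside, and it is almost completely red to its complement. Either way the theorem follows.
\end{proof}

\section{Counting forests of portals}\label{sec:forests}

From now on $c$ denotes a positive constant that may change from line to line, and $\delta$ is a small fixed constant. The constants in $O(\delta)$ are absolute, while other constants may depend on $\delta$.

The ratio $\phi_\red/\phi_\blue$ is larger at $1/2$ than at either end of $(0,1]$. So $\alpha>1/\sqrt2$, and the maximum is attained at an interior point $p$. The derivative of $\alpha\phi_\blue-\phi_\red$ is a quadratic divided by a positive function. It vanishes at $p$ and, by Rolle's theorem, at a point of $(0,p)$. Consequently $p$ is unique, and
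\begin{equation}\label{eq:gap}
\alpha\phi_\blue(x)-\phi_\red(x)\asymp x(x-p)^2\qquad(0\le x\le1).
\end{equation}

Let $F$ be a bipartite graph with parts $X$ and $Y$, where $|Y|=(1+o(1))t$. Put
$$p_x=\frac{|N_F(x)|}{|Y|},\qquad k=\sum_{x\in X}p_x,\qquad \cR=\sum_{x\in X}\phi_\red(p_x),\qquad \cB=\sum_{x\in X}\phi_\blue(p_x).$$
Then $\cR\le\alpha\cB$ and $1.06k\le\cB\le\sqrt2k$. An \emph{$s$-forest} is a set of disjoint oriented nontrivial paths of $F$, with all ends in $X$, that together contain $s$ vertices of $Y$. Let $n_s$ be the number of $s$-forests divided by $(2t)^ss!$.

\subsection{A rough count}

\begin{claim}\label{c:rough}
Suppose that $k\to\infty$, $k=o(t)$, and all degrees in $Y$ are at most $\delta t$. Then $n_{s+1}\ge2n_s$ for $s+1\le k/10$. Moreover, $\log n_s\ge\cB-O(\delta)k$ for some $s\in[k/20,3k]$.
\end{claim}

\begin{proof}
If $s\le k/10$, deleting an $s$-forest leaves at least $0.7k|Y|$ edges. By convexity they form at least $0.4k^2t$ oriented two-edge paths centered in $Y$. So $n_{s+1}\ge n_sk^2/(5(s+1)^2)$, which gives the first assertion.

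Let $F$ have $M_s$ matchings of size $s$. Put $\lambda=(2t|Y|)^{-1/2}$ and $Z(F)=\sum M_s\lambda^s$. The standard recursion $Z(F)=Z(F-v)+\lambda\sum_{w\sim v}Z(F-v-w)$, used at $x$ and then at its neighbors, gives
$$\frac{Z(F)}{Z(F-x)}\ge1+\frac{\lambda|N_F(x)|}{1+\lambda\delta t}.$$
Hence $\log Z(F)\ge\cB/2-O(\delta)k$. Since $M_s\lambda^s\le(0.71k)^s/s!$, the terms outside $[k/20,3k]$ sum to at most $e^{k/5}$. So $\log(M_s\lambda^s)\ge\cB/2-O(\delta)k$ for some $s$ in this interval.

By Cauchy--Schwarz, at least $M_s^2s!/|Y|^s$ ordered pairs of $s$-matchings cover the same subset of $Y$. Orient the first matching towards $Y$ and the second towards $X$. If this creates $l$ directed cycles, delete one vertex of $Y$ from each. We get an $(s-l)$-forest, from which the pair can be recovered by specifying $l$ edges of $F$. As $(s-l)!/s!\le(e/s)^l$,
$$(M_s\lambda^s)^2\le\sum_l\frac{k^l(s-l)!}{l!\,s!}\,n_{s-l}=O\bigl(\max_{r\le s}n_r\bigr).$$
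By the first assertion, the maximum is attained at some $r\ge k/20$.
\end{proof}

\subsection{An asymptotic count}

In this subsection $|Y|=t$, $k\asymp\log t$, and all degrees in $Y$ are at most $t^{1/4}$. We work in $L^2(Y)$ with the uniform probability measure. Put
$$v_x=\frac{\one_{N_F(x)}}{\sqrt2},\qquad a_x=\frac{p_x}{\sqrt2},\qquad \theta_x=\frac{a_x}{1+a_x},\qquad s_0=\sum_x\theta_x,\qquad \hat v_x=\frac{v_x}{(1+a_x)\sqrt{s_0}}.$$
Note that $0.4k\le s_0\le0.71k$. Let $w_x$ be the projection of $\hat v_x$ onto $\one^\perp$, and set
$$u=\sum_xw_x,\qquad Q=\sum_xw_xw_x^{\mathsf T},\qquad \hat Q=\sum_x\hat v_x\hat v_x^{\mathsf T}.$$
The $\hat v_x$ are nonnegative functions with sum $\sqrt{s_0}\,\one+u$.

Give each arc $(x,x')$ on $X$, loops included, the weight $\mathsf M_{xx'}=\langle v_x,v_{x'}\rangle$. A set of arcs gets the product of its weights. Let $P_s^*$ be the total weight of the sets of $s$ arcs with distinct tails and distinct heads. Let $L_s$ be the total weight of those containing no directed cycle.

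Thus $(2t)^sL_s$ counts $s$-forests in which vertices of $Y$ may be repeated. Since $\sum_y\deg(y)^4\le kt^{7/4}$,
\begin{equation}\label{eq:repeat}
0\le L_s/s!-n_s\le kt^{-1/4}L_{s-2}/s!.
\end{equation}

Let $\xi$ be a standard complex Gaussian vector on $\one^\perp$, and define
$$G(\zeta,\xi)=\prod_x\bigl(1+\theta_x(\zeta-1)+w_x^{\mathsf T}\xi\bigr)=\sum_{r,l}\zeta^rG_{r,l}(\xi),\qquad g_{r,l}=\E|G_{r,l}(\xi)|^2,$$
where $G_{r,l}$ is homogeneous of degree $l$. Let $\xi_0$ be a further independent standard complex Gaussian. The variables $a_x\xi_0+(1+a_x)\sqrt{s_0}\,w_x^{\mathsf T}\xi$ have covariance matrix $\mathsf M$. By Wick's formula, $P_s^*$ is the mean square modulus of their $s$th elementary symmetric polynomial. Since $\E|\xi_0|^{2r}=r!$,
\begin{equation}\label{eq:wick}
\frac{P^*_s}{s!}=e^{\cB}\sum_{r+l=s}\frac{r!\,s_0^l}{(r+l)!}\,g_{r,l}.
\end{equation}

\begin{claim}\label{c:order}
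We have $\sum_{s\le2k}s\,n_s\ge c\sqrt k\,e^{\cB}(1+\|u\|^2)$.
\end{claim}

\begin{proof}
Let $S$ be a sum of independent Bernoulli variables with means $\theta_x$, and let $S_x$ be the same sum without the term $x$. Then $g_{r,0}=\Pbb(S=r)^2$ and $g_{r,1}=\|\sum_x\Pbb(S_x=r)w_x\|^2$.

Let $I=\{r:|r-s_0|\le2\sqrt k\}$. We have $\Pbb(S\in I)\ge1/2$ and $\Pbb(S_x\in I)=\Pbb(S\in I)+O(k^{-1/2})$. Since $\|\sum\varepsilon_xw_x\|\le\max|\varepsilon_x|\cdot\|\sum\hat v_x\|$ for real $\varepsilon_x$,
$$\Bigl\|\sum_x\Pbb(S_x\in I)w_x\Bigr\|\ge\|u\|/3-O(1).$$
Cauchy--Schwarz and \eqref{eq:wick} now give $\sum_{r\in I}(P_r^*/r!+P_{r+1}^*/(r+1)!)\ge ce^{\cB}(1+\|u\|^2)/\sqrt k$.

Deleting an arc from each cycle shows that $P_s^*\le\sum_lL_{s-l}(k/2)^l/l!$. So the same lower bound, with a smaller $c$, holds for $\sum_{s\le2k}L_s/s!$. By \eqref{eq:repeat} it holds for $\sum_{s\le2k}n_s$. By the first assertion of Claim~\ref{c:rough}, the terms with $s\le k/20$ in this sum are negligible.
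\end{proof}

\begin{claim}\label{c:asym}
Suppose that $\sum_xp_x|p_x-p|=o(k)$ and $\|u\|=O(1)$. Then
$$\sum_sn_s=(1+o(1))\,e^{\cB}\sqrt{\frac{1-\theta}{4\pi s_0}}\,\exp\Bigl(u^{\mathsf T}(1+Q)^{-1}u-\tr\artanh Q\Bigr).$$
The terms with $s=(1+o(1))s_0$ carry a $1-o(1)$ fraction of the sum, and those with $s\le s_0/3$ carry at most an $e^{-ck}$ fraction. Furthermore, $\tr\artanh Q\le\Lambda+o(1)$.
\end{claim}

\begin{proof}
The first hypothesis gives $\sum\theta_x^2=(\theta+o(1))s_0$ and $\tr Q\to\theta(1/p-1)<0.28$. The function $y=\sum|\theta_x-\theta|\hat v_x$ has mean $o(\sqrt k)$ and lies between $0$ and $\sqrt{s_0}\,\one+u$. So $\|y\|^2\le o(k)+\|u\|\|y\|$. Hence $u_1=\sum\theta_xw_x$ has norm $o(\sqrt k)$.

\medskip\noindent\textbf{Step 1: tails.} Apply $|1+z|^2\le\exp(2\operatorname{Re}z+|z|^2)$ to each factor of $G(\zeta,\sqrt3\,\xi)$, and integrate over $\xi$. The Gaussian integral converges because $3\tr Q<0.9$. Its linear term contributes $\exp(O(1)+o(k)|\zeta-1|^2)$. As $2\operatorname{Re}(\zeta-1)=|\zeta|^2-1-|\zeta-1|^2$ and $\theta<0.3$, we get
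\begin{equation}\label{eq:tail}
\E|G(\zeta,\sqrt3\,\xi)|^2=O\Bigl(\exp\bigl(s_0(|\zeta|^2-1-0.7|\zeta-1|^2)\bigr)\Bigr).
\end{equation}
The average of the left side over the circle $|\zeta|=\varrho$ is $\sum\varrho^{2r}3^lg_{r,l}$.

Taking $\varrho=1$ gives $\sum3^lg_{r,l}=O(k^{-1/2})$. Taking $\varrho$ close to $1$ shows that, for fixed $\varepsilon>0$, the terms with $|r-s_0|\ge\varepsilon s_0$ contribute at most $e^{-ck}$ to this sum. Taking $\varrho=1/3$ shows that those with $r\le s_0/3$ contribute $O(e^{-0.46s_0})$.

The coefficient of $g_{r,l}$ in \eqref{eq:wick} is always at most $s_0^l/l!\le3^le^{s_0/3}$. It is at most $3^l$ if $r\ge s_0/3$. If $r\sim s_0$, it is at most $2^l$, and it tends to $1$ for fixed $l$. Also $\sum g_{r,0}\ge c/\sqrt k$. Therefore
$$\sum_s\frac{P_s^*}{s!}=(1+o(1))\frac{e^{\cB}}{2\pi}\int_{-\pi}^{\pi}\E|G(e^{i\varphi},\xi)|^2\,d\varphi,$$
and the sum on the left has the concentration properties stated in the claim.

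\medskip\noindent\textbf{Step 2: the main term.} Put $\varphi=\tau/\sqrt{s_0}$ with $\tau$ fixed. We have $\max\|w_x\|=o(1)$ and $\sum\|w_x\|^2=O(1)$. Expanding the logarithm to second order gives, in probability,
$$\log|G(e^{i\varphi},\xi)|^2=-(1-\theta)\tau^2+2\operatorname{Re}(u^{\mathsf T}\xi)-\operatorname{Re}(\xi^{\mathsf T}Q\xi)+o(1).$$
The estimate leading to \eqref{eq:tail} also bounds $\E|G(e^{i\varphi},\xi)|^4$, so we may take expectations. It also gives a Gaussian majorant in $\tau$. Evaluating the Gaussian integrals,
\begin{equation}\label{eq:perm}
\sum_s\frac{P^*_s}{s!}=(1+o(1))\frac{e^{\cB}\exp\bigl(u^{\mathsf T}(1+Q)^{-1}u\bigr)}{\sqrt{4\pi s_0(1-\theta)\det(1-Q^2)}}.
\end{equation}

\noindent\textbf{Step 3: excluding cycles.} Inclusion--exclusion over sets of cycles gives
$$L_s=\sum_{I\subseteq X}(-1)^{|I|}\det(\mathsf M_I)\,P^*_{s-|I|}(X\setminus I),$$
where $\mathsf M_I$ is the principal submatrix. Since $L_s\le P_s^*$, we may restrict to $s_0/2\le s\le2s_0$. Divide by $s!$ and sum over these $s$.

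We have $\det\mathsf M_I\ge0$ and $\sum_{|I|=l}\det\mathsf M_I\le(k/2)^l/l!$. So the sets of size $l$ contribute at most $O(1)^l/l!$ times \eqref{eq:perm}. For $|I|=l$ fixed, apply \eqref{eq:perm} to $X\setminus I$. Uniformly in $I$, the sum of $P^*_{s-l}(X\setminus I)/s!$ is $(1+o(1))s_0^{-l}\prod_{x\in I}(1+a_x)^{-2}$ times \eqref{eq:perm}. Hence
$$\sum_sL_s/s!=\bigl(\det(1-\hat Q)+o(1)\bigr)\sum_sP_s^*/s!.$$
Relative to $\one$ and $\one^\perp$, the operator $\hat Q$ has diagonal blocks $\theta+o(1)$ and $Q$, and off-diagonal block $u_1/\sqrt{s_0}=o(1)$. So $\det(1-\hat Q)=(1-\theta+o(1))\det(1-Q)$. Together with \eqref{eq:repeat}, this proves the formula and the concentration.

\medskip\noindent\textbf{Step 4: the limit.} There is a set $K\subseteq X$ on which $p_x=p+o(1)$, and outside which $\sum p_x=o(k)$. Up to $o(1)$ in trace norm, $\hat Q$ equals $\theta/p^2$ times the average of $\one_{N_F(x)}\one_{N_F(x)}^{\mathsf T}$ over $x\in K$. As $\|u\|=O(1)$, almost all vertices of $Y$ have $(p+o(1))|K|$ neighbors in $K$. By the compactness theorem for graph limits \cite{LS}, in its bipartite form, $F[K,Y]$ converges along a subsequence to some $U\in\mathcal U$. Cycle densities converge, so
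\begin{equation}\label{eq:traces}
\tr Q^l\to\sum_{i\ge2}(\theta\lambda_i)^l\qquad(l\ge2).
\end{equation}
With $\tr Q\to\theta(1/p-1)$, this gives the last assertion.
\end{proof}

\section{Proof of Theorems \ref{thm:cycle} and \ref{thm:path}}\label{sec:main}

We treat the two graphs together. Write $T=T(H)$. Let $\Gamma=1$ if $H=C_{2t}$, and $\Gamma=(1+\sqrt2)^2$ if $H=P_{2t+1}$. Put $D=\Gamma D_0\sqrt{\log t}/t$. By calculus,
\begin{equation}\label{eq:opt}
\min_b\bigl(e^{-\alpha b}+De^{b}\bigr)=(1+\alpha)(D/\alpha)^\beta=\Gamma^\beta C_0\bigl(\sqrt{\log t}/t\bigr)^\beta,
\end{equation}
and the minimum is attained at $b^*=\log(\alpha/D)/(1+\alpha)$. We must show that $m(H)/T$ is asymptotic to \eqref{eq:opt}. The numbers of red and blue copies of $H$ are denoted by $N_\red$ and $N_\blue$.

\subsection{The concentrated-portal coloring}

Split the vertices into a set $Y$ of size $t$ and a set $X$ of size $r(H)-t$. Color $X$ blue and $Y$ red inside. The blue edges between them form a graph $F$, chosen as follows.

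Let $K\subseteq X$ have size $\kappa=\lfloor b^*/\phi_\blue(p)\rfloor\approx0.968\log t$. Define $p'\ge p$ by $\kappa\phi_\blue(p')=b^*$, so that $p'=p+O(1/\kappa)$. Let $U\in\mathcal U$ attain $\Lambda$, and let $U'=U+(1-U)(p'-p)/(1-p)$. The row and column integrals of $U'$ equal $p'$. Divide $K$ into $\nu$ nearly equal parts $K_i$, where $\nu\to\infty$ slowly, and divide $[0,1]$ into intervals $J_i$ of lengths $|K_i|/\kappa$.

Each $y\in Y$ independently picks a uniform point $\omega\in[0,1]$. For each $i$, it rounds $\kappa\int_{J_i}U'(x,\omega)\,dx$ up or down at random, preserving the mean. It is then joined in $F$ to a uniformly random subset of $K_i$ of that size.

Every $y$ has degree $p'\kappa+O(\nu)$. With high probability, all degrees and codegrees in $K$ are within $t^{2/3}$ of their means. Fix such an outcome. Then $p_x=p'+O(t^{-1/3})$ on $K$, and $\|u\|=O(\nu/\sqrt\kappa)=o(1)$. The normalized codegrees converge to the kernel of $UU^*$, so \eqref{eq:traces} holds with this $U$. Using \eqref{eq:gap}, we conclude that
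\begin{equation}\label{eq:constr}
\cB=b^*+o(1),\qquad \cR=\alpha b^*+o(1),\qquad \|u\|=o(1),\qquad \tr\artanh Q=\Lambda+o(1).
\end{equation}

\subsection{Counting monochromatic copies}\label{sec:count}

We use two facts, both proved by switching. In both, $\varepsilon$ is below a small absolute constant and $N$ is large.

\begin{fact}\label{f:perm}
Consider $N$ items and $N$ slots. Suppose that each slot forbids at most $\varepsilon N$ items, and that item $x$ is forbidden in $f_xN\le0.9N$ slots. Then a random bijection avoids all forbidden positions with probability $\prod_x(1-f_x)^{1+O(\varepsilon)}$.
\end{fact}

\begin{proof}
Impose the restrictions one item at a time, and consider a uniformly random bijection satisfying those imposed so far. Any item can be exchanged with at least $(0.1-\varepsilon)N-1$ others. So it occupies a given slot with probability $O(1/N)$, even conditionally on the slot of one other item.

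Let $x$ be the next item, and let $a,a'$ be slots. Given that $x$ is in $a$, the occupant of $a'$ is forbidden in $a$ with probability $O(\varepsilon)$. Otherwise the two can be exchanged. So the slot of $x$ is uniform up to a factor $1+O(\varepsilon)$.
\end{proof}

\begin{fact}\label{f:cycle}
Delete $E$ arcs from the complete digraph on $N$ vertices, at most $\varepsilon N$ at each vertex. Then at least $e^{-O(E/N)}(N-1)!$ Hamilton cycles remain.
\end{fact}

\begin{proof}
Delete the arcs one at a time. In a Hamilton cycle through $ab$, there are at least $N^2/3$ ways to replace arcs $ab,a'b',a''b''$, in this cyclic order, by available arcs $ab',a''b,a'b''$. Each new cycle arises at most $N$ times. So each deletion destroys at most a $3/N$ fraction of the cycles.
\end{proof}

\noindent\textbf{Red copies.} The set $X$ contains no red edge, so every red copy alternates between $X$ and $Y$ and uses all of $Y$. Ignoring colors, there are exactly $T$ such alternating copies. A random one is obtained as follows. Order $Y$ at random, cyclically or linearly according to $H$. Regard the gaps, including the two ends for a path, as slots. Add dummy slots for the unused vertices, and place $X$ in the slots at random.

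The vertex $x$ is forbidden in $2|N_F(x)|-A_x$ slots, where $A_x$ is the number of consecutive pairs inside $N_F(x)$. This variable has mean $p_x^2t+O(p_x)$ and variance $O(p_x^2t)$. By the triangle inequality in $L^2$ and Chebyshev's inequality,
\begin{equation}\label{eq:fx}
\sum_x\bigl|f_x-p_x+p_x^2/2\bigr|\le kt^{-1/4}\quad\text{with probability }1-O(t^{-1/2}).
\end{equation}
Fact~\ref{f:perm} now gives
\begin{equation}\label{eq:red}
N_\red/T=(1+o(1))e^{-\cR}+O(t^{-1/2}).
\end{equation}

\noindent\textbf{Blue copies.} Given an $s$-forest, call its paths and the other vertices of $X$ \emph{blocks}. An oriented blue $C_{2t}$ with $s$ vertices in $Y$ is obtained by choosing an $s$-forest, discarding $s-1$ single vertices, and ordering the remaining $2t-2s$ blocks cyclically. For $s=O(\log t)$, each $s$-forest therefore accounts for
\begin{equation}\label{eq:blue}
(1+o(1))\frac{T}{2t}\cdot\frac{\Theta}{(2t)^ss!}
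\end{equation}
unoriented copies, where $\Theta=s$.

A blue $P_{2t+1}$ may also have $i\in\{0,1,2\}$ ends in $Y$. We then discard $s+i-1$ single vertices and order $2t+1-2s-2i$ blocks freely. This can be done in $(1+o(1))(2t)!\,(2t)^{-s-i}/(s+i-1)!$ ways. Let $2h_1$ be the sum of $p_x$ over the first vertices of all blocks, and let $2h_2$ be the sum over the last vertices. The two ends can be attached in about $2th_1$ and $2th_2$ ways, respectively. So \eqref{eq:blue} holds with
$$\Theta=2\Bigl(s+h_1+h_2+\frac{h_1h_2}{s+1}\Bigr)+O\Bigl(\frac{k}{s+1}\Bigr).$$
The error term allows for both ends choosing the same block or a vertex already used.

In our coloring $s\le\kappa$, $s_0\sim\theta\kappa$ and $h_1,h_2\sim p(\kappa-s)/2$. If $s\sim s_0$, then $h_1,h_2\sim s_0/\sqrt2$, so $\Theta\sim\Gamma s_0$ for both graphs. Other values of $s$ are negligible by Claim~\ref{c:asym}, since $\Theta=O(k^2/(s+1)+k)$. As $s_0\sim\theta\log t/((1+\alpha)\phi_\blue(p))$, Claim~\ref{c:asym} and \eqref{eq:constr} give
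\begin{equation}\label{eq:bluetotal}
N_\blue/T=(1+o(1))\frac{\Gamma s_0}{2t}\,e^{\cB-\Lambda}\sqrt{\frac{1-\theta}{4\pi s_0}}=(1+o(1))De^{\cB}.
\end{equation}
By \eqref{eq:opt}, \eqref{eq:constr}, \eqref{eq:red} and \eqref{eq:bluetotal}, the upper bounds in Theorems~\ref{thm:cycle} and~\ref{thm:path} hold.

\subsection{The structure of an optimal coloring}

Fix a coloring with exactly $m(H)$ monochromatic copies. Then
\begin{equation}\label{eq:few}
N_\red,\ N_\blue\le t^{-0.43}\,T.
\end{equation}
Let $X_0$ be the set given by Theorem~\ref{thm:stab}. Let $X$ consist of the vertices with at most $\delta t/2$ red neighbors in $X_0$. Let $Y$ consist of those with at most $\delta t/2$ blue neighbors in $X_0$, and let $W$ be the rest. Then $X$ differs from $X_0$ in $o(t)$ vertices. Vertices of $X$ have at most $\delta t$ red neighbors in $X$, and vertices of $Y$ have at most $\delta t$ blue neighbors in $X$. Vertices of $W$ have at least $\delta t/3$ neighbors of each color in $X$.

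Let $F$ be the blue graph between $X$ and $Y$, and let $K=\{x:p_x>1/4\}$, so that $|K|\le4k$. Write $|Y|=t+j$ and $|W|=h$. Let $\mu$ be the number of red edges inside $X\setminus K$, divided by $t$ and rounded down. All of $|j|,h,k,\mu$ are $o(t)$. Put
$$i=j+h+\mu,\qquad E=1+|j|+h+\mu.$$

\begin{claim}\label{c:both}
If $i\ge0$, then
\begin{equation}\label{eq:R}
\log(N_\red/T)\ge\log\binom{t+j}{i}-0.78\,\cB-O(E).
\end{equation}
If $\max\{0,j+1\}\le s\le3k$, then
\begin{equation}\label{eq:B}
\log(N_\blue/T)\ge\log\frac{n_s\,s!}{(s-j-1)!\,(2t)^{j+1}}-O(\delta)k-O(E).
\end{equation}
\end{claim}

\begin{proof}
If $H$ is a path, add to $W$ a new vertex joined to all others in both colors, and count cycles through it. In either case we count cycles that contain all of $W$. Let $2\tau\in\{2t,2t+2\}$ be their length, and let $b=h+\tau-t$ be the new size of $W$. Then $T\asymp(2\tau-1)!$ and $|X|=2\tau-1-j-b$.

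For \eqref{eq:R}, choose $2\mu$ disjoint red edges in $X\setminus K$. There are at least $(\mu t/2)^{2\mu}/(2\mu)!$ choices. Then choose two new red neighbors in $X\setminus K$ for each vertex of $W$. In total there are at least $t^{2\mu+2b}e^{-O(E)}$ choices. Orient these short paths. Treat them and the other vertices of $X$ as $N=|X|-2\mu-b$ items.

Discard $i$ vertices of $Y$, and order the other $g=\tau-\mu-b$ cyclically. Fill the $g$ gaps with items, using all the short paths. This gives a cycle of length $2\tau$, and $N-g=t-1-i$ items go to dummy slots.

Each short path is forbidden in at most $0.8N$ slots, because its ends lie outside $K$. Each slot forbids $O(\delta)N$ items. For the other items, the argument for \eqref{eq:fx} shows that, for most orders, $f_x\le p_x-p_x^2/2$ up to a total error $o(k)$. By Fact~\ref{f:perm}, the number of red cycles is at least
$$t^{2\mu+2b}\binom{t+j}{i}\frac{(g-1)!\,N!}{(t-1-i)!}\,e^{-\cR-O(\delta)k-O(E)}.$$
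The fraction equals $(2\tau-1)!\,t^{-2\mu-2b}e^{O(E)}$. Since $\cR\le\alpha\cB$ and $\alpha<0.78$, we get \eqref{eq:R}.

For \eqref{eq:B}, choose an $s$-forest. Choose two new blue neighbors in $X$ for each vertex of $W$, in at least $t^{2b}e^{-O(E)}$ ways. Discard $s-j-1$ unused vertices of $X$, in at least $((2-o(1))t)^{s-j-1}/(s-j-1)!$ ways. There remain $2\tau-2s-2b$ blocks, to be ordered cyclically. The set $X$ spans at most $(\mu+1+4\delta k)t$ red edges. By Fact~\ref{f:cycle}, at least an $e^{-O(\delta)k-O(E)}$ fraction of the orders use none of them. Multiplying these counts gives \eqref{eq:B}.
\end{proof}

\begin{claim}\label{c:clean}
We have $j=h=0$ and $k\asymp\log t$. The set $X$ spans at most $t^{0.95}$ red edges. All degrees of $F$ in $Y$ are at most $t^{0.9}$, and those exceeding $t^{1/4}$ sum to $o(t)$.
\end{claim}

\begin{proof}
Suppose that $j<0$. Apply \eqref{eq:B} with $s$ from Claim~\ref{c:rough}, or with $s=0$ if $k$ is bounded. Since $s+|j|=o(t)$,
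$$\log(N_\blue/T)\ge\cB/2+\omega\cdot(|j|-1)-O(1+h+\mu)$$
for some $\omega\to\infty$. By \eqref{eq:few}, we get $h+\mu\ge c(\cB+\log t)$ and $|j|=o(h+\mu)$. So $i\sim h+\mu$. Now \eqref{eq:R} gives $\log(N_\red/T)\ge i\log(t/i)-O(i)>0$, a contradiction.

Thus $j\ge0$ and $E=i+1$. Put $I=i\log(t/i)$, with $I=0$ if $i=0$. By \eqref{eq:R} and \eqref{eq:few},
$$0.78\,\cB\ge(1-o(1))I+0.43\log t-O(1).$$
Hence $k/(i+1)\to\infty$. The value of $s$ in Claim~\ref{c:rough} therefore satisfies $s!/(s-j-1)!\ge(i+1)^{j+1}$. By \eqref{eq:B} and \eqref{eq:few},
$$0.99\,\cB\le(i+1)\log\frac{2t}{i+1}+O(i+1)-0.43\log t\le(1+o(1))I+0.57\log t+O(1).$$
The last two displays give $I\le0.1\log t$. As $I\ge\log t$ whenever $1\le i=o(t)$, we have $i=0$. So $j=h=\mu=0$ and $0.55\log t\le\cB\le0.58\log t$.

Suppose that $X$ spans more than $t^{0.95}$ red edges. Note that $|K|=O(\log t)$. If a vertex of $X$ has $t^{0.9}$ red neighbors in $X$, move it to $W$. Its two neighbors can be chosen in $ct^{1.8}$ ways. If there is no such vertex, then $X\setminus K$ contains $ct^{1.9}$ pairs of disjoint red edges, and we use one such pair. In either case the proof of \eqref{eq:R}, now with $i=1$, gives $N_\red/T\ge ct^{0.8}e^{-0.78\cB}>1$. This is a contradiction.

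Finally, \eqref{eq:B} and \eqref{eq:few} show that $n_s\le t^{0.6}$ for every fixed $s\ge1$. Taking $s=1$ bounds the degrees in $Y$ by $t^{0.9}$. Suppose that the degrees exceeding $t^{1/4}$ sum to at least $ct$. Then we can greedily choose four disjoint two-edge paths centered at such vertices, each in at least $ct^{5/4}$ ways. So $n_4\ge ct$, which is impossible.
\end{proof}

\subsection{The asymptotic lower bound}

By Claim~\ref{c:clean}, the sets $X$ and $Y$ have the same sizes as in our construction. Count only the red copies that alternate between them. Fact~\ref{f:perm} applies with $\varepsilon=O(t^{-0.1})$, so \eqref{eq:fx} gives
\begin{equation}\label{eq:redlow}
N_\red/T\ge(1-o(1))e^{-\cR}.
\end{equation}

Now delete from $F$ the edges at vertices of $Y$ with degree above $t^{1/4}$. This changes $\cR$ and $\cB$ by $o(1)$, and afterwards Claims~\ref{c:order} and~\ref{c:asym} are available. By Fact~\ref{f:cycle}, the red edges inside $X$ spoil only an $o(1)$ fraction of the orderings of blocks. For paths, apply it after merging the two ends into one block. So \eqref{eq:blue} remains valid as a lower bound for $s\asymp k$. In particular, Claim~\ref{c:order} gives
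$$N_\blue/T\ge c\,e^{\cB}(1+\|u\|^2)\sqrt{\log t}/t.$$
Combining this with \eqref{eq:redlow},
$$\Bigl(\frac{m(H)}T\Bigr)^{1+\alpha}\ge\frac{N_\red}T\Bigl(\frac{N_\blue}T\Bigr)^\alpha\ge c\,e^{\alpha\cB-\cR}(1+\|u\|^2)^\alpha\Bigl(\frac{\sqrt{\log t}}t\Bigr)^\alpha.$$
The upper bound already proved forces $\alpha\cB-\cR=O(1)$ and $\|u\|=O(1)$. It also forces $\cB\sim\log t/(1+\alpha)$, by the separate bounds on the two colors. By \eqref{eq:gap} and Cauchy--Schwarz, $\sum p_x|p_x-p|=O(\sqrt k)$. So Claim~\ref{c:asym} applies, and
$$s_0\sim\frac{\theta k}p\sim\frac{\theta\log t}{(1+\alpha)\phi_\blue(p)}.$$

Consider an $s$-forest with $s\sim s_0$. Exactly $s$ vertices of $X$ are not first in their block, and their values $p_x$ sum to at most $ps+o(k)$. Hence $h_1\ge(1-o(1))s_0/\sqrt2$, and the same holds for $h_2$. So $\Theta\ge(1-o(1))\Gamma s_0$ for both graphs. Since $u^{\mathsf T}(1+Q)^{-1}u\ge0$ and $\tr\artanh Q\le\Lambda+o(1)$, the calculation in \eqref{eq:bluetotal} gives $N_\blue/T\ge(1-o(1))De^{\cB}$.

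Together with \eqref{eq:redlow} and $\cR\le\alpha\cB$, this yields
$$m(H)/T\ge(1-o(1))\bigl(e^{-\alpha\cB}+De^{\cB}\bigr).$$
By \eqref{eq:opt}, Theorems~\ref{thm:cycle} and~\ref{thm:path} follow. \qed

\section{Concluding Remarks}

Since $\beta>\gamma$, the colorings behind Theorem~\ref{thm:HYC} are not optimal. Our proof shows that in an optimal coloring almost all portal edges meet about $0.968\log t$ vertices of the large part, each blue to a fraction $p+o(1)$ of the small part. The constant $\Lambda$ cancels in the ratio of the two multiplicities:
$$\frac{m(P_{2t+1})}{m(C_{2t})}\sim2(1+\sqrt2)^{2\beta}\,t^2.$$

We have not found a closed form for $\Lambda$, although \eqref{eq:Lambda} determines it to within $5\cdot10^{-6}$. A natural candidate for the optimal $U$ is built recursively. Split off complete diagonal blocks until the remaining block has density above $1/2$, and repeat the construction in the complement of that block. The singular values of this kernel are the sides of the squares that Euclid's algorithm cuts from a $1\times p$ rectangle. We expect it to be optimal, but have no proof.

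Our formulas are asymptotic. We do not determine the exact values of $m(C_{2t})$ and $m(P_{2t+1})$, and we have not treated the even paths $P_{2t}$ considered in \cite{HYC}.

\begin{thebibliography}{99}
\bibitem{CL} E. J. Cockayne and P. J. Lorimer, The Ramsey number for stripes, \emph{J. Austral. Math. Soc.} 19 (1975), 252--256.
\bibitem{CFSW} D. Conlon, J. Fox, B. Sudakov and F. Wei, Threshold Ramsey multiplicity for paths and even cycles, \emph{European J. Combin.} 107 (2023), 103612.
\bibitem{CK} B. Cuckler and J. Kahn, Hamiltonian cycles in Dirac graphs, \emph{Combinatorica} 29 (2009), 299--326.
\bibitem{DW} A. Divoux and S. Wang, The maximum number of Hamiltonian cycles in tournaments, arXiv:2610.23755.
\bibitem{FS} R. J. Faudree and R. H. Schelp, All Ramsey numbers for cycles in graphs, \emph{Discrete Math.} 8 (1974), 313--329.
\bibitem{GG} L. Gerencs\'er and A. Gy\'arf\'as, On Ramsey-type problems, \emph{Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math.} 10 (1967), 167--170.
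\bibitem{Go} A. W. Goodman, On sets of acquaintances and strangers at any party, \emph{Amer. Math. Monthly} 66 (1959), 778--783.
\bibitem{HP} F. Harary and G. Prins, Generalized Ramsey theory for graphs IV: The Ramsey multiplicity of a graph, \emph{Networks} 4 (1974), 163--173.
\bibitem{HLYC} T. Huang, J. Lu, J. Yang and Y. Chen, Ramsey multiplicity and extremal colorings for odd cycles, arXiv:2609.07285.
\bibitem{HYC} T. Huang, J. Yang and Y. Chen, On the threshold Ramsey multiplicity conjectures for paths and even cycles, arXiv:2606.01996.
\bibitem{LS} L. Lov\'asz and B. Szegedy, Limits of dense graph sequences, \emph{J. Combin. Theory Ser. B} 96 (2006), 933--957.
\bibitem{Mc} P. McCullagh, An asymptotic approximation for the permanent of a doubly stochastic matrix, arXiv:1205.5723.
\bibitem{Ro} V. Rosta, On a Ramsey-type problem of J. A. Bondy and P. Erd\H{o}s, I and II, \emph{J. Combin. Theory Ser. B} 15 (1973), 94--120.
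\bibitem{Si} R. Sinkhorn, Diagonal equivalence to matrices with prescribed row and column sums, \emph{Amer. Math. Monthly} 74 (1967), 402--405.
\bibitem{Sz} E. Szemer\'edi, Regular partitions of graphs, in \emph{Probl\`emes combinatoires et th\'eorie des graphes}, CNRS, Paris, 1978, 399--401.
\end{thebibliography}

\end{document}
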